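\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{result}{Result}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\SO}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}

\title{Lie algebra weight systems on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the chord diagram with $n$ pairwise crossing chords. The values of the $\SL_2$ weight system on these diagrams are given by a continued fraction, conjectured by Lando and proved by Zakorko. We solve the corresponding problem in arbitrary rank. For every reductive Lie algebra and every $n$, we give a closed formula for the Harish-Chandra image of the value on $K_n$. The generating function of these values is obtained by applying the exponential of the radial Laplacian to a product of hyperbolic secants over the positive roots. For $\GL_N$ and $\SO_N$ the answer is written for all $N$ at once, in terms of a cut-and-join operator. For the projections of $K_n$ to primitives we obtain a quadratic recursion, the exact degree and the leading term. Finally, we prove that $\SL_2$ is the only simple Lie algebra for which the continued fraction has polynomial coefficients.
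\end{abstract}

\tableofcontents

\section{List of Symbols}

\begin{tabular}{cp{0.74\textwidth}}
$\fg$, $(\cdot,\cdot)$ & a complex reductive Lie algebra and a nondegenerate invariant symmetric form on it\\
$\fh$, $W$, $R_+$, $\rho$ & a Cartan subalgebra, the Weyl group, the positive roots and their half-sum\\
$l$ & a point of $\fh^*$; the highest weight $\lambda$ corresponds to $l=\lambda+\rho$\\
$d(l)$ & the Weyl dimension polynomial\\
$w_\fg$ & the weight system of $\fg$\\
$K_n$ & the diagram with $n$ pairwise crossing chords\\
$k_n$, $\bar k_n$ & the Harish-Chandra images of the values of $w_\fg$ on $K_n$ and on its projection to primitives\\
$\partial_\beta$, $\Delta$, $L$ & the derivative along $\beta\in\fh^*$, the Laplacian and the radial Laplacian\\
$\Gamma(f,g)$ & the scalar product of the gradients of $f$ and $g$\\
$Q_k$ & the polynomial $\sum_{\alpha\in R_+}(\alpha,l)^k$, for even $k$\\
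$T_m$ & the tangent numbers $1,2,16,272,\dots$\\
$P_k$, $p_k$ & ordinary and shifted power sums
\end{tabular}

\section{Introduction}

Over a field of characteristic zero, finite type knot invariants are governed by weight systems, that is, by functions on chord diagrams that satisfy the $4$-term relations. A Lie algebra with an invariant scalar product produces a weight system with values in the center of its universal enveloping algebra \cite{BN,Kon}. The definition is short, but explicit values on infinite families of diagrams are hard to obtain.

The basic such family consists of the diagrams $K_n$, whose intersection graphs are complete. For $\SL_2$, Lando conjectured that the generating series of the values on $K_n$ is a continued fraction whose coefficients are explicit polynomials in the Casimir element. Bigeni \cite{Big} studied these values in connection with the Kreweras triangle, and Zakorko \cite{Za} proved the conjecture. Complete bipartite graphs were treated, also for $\SL_2$, by Kazarian and Zinova \cite{KZ}. A survey of the subject is given in \cite{KL}.

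In higher rank, Yang \cite{Y} showed that the $\GL_N$ weight systems are specializations of a single polynomial-valued weight system, and found its values on $K_n$ for $n\le7$ by computer. A universal $\SO$ weight system was constructed in \cite{KY}. To our knowledge, no expression for the values on $K_n$, as elements of the center and for all $n$, has been given for any simple Lie algebra other than $\SL_2$.

We give such an expression for all reductive Lie algebras. In the notation listed above, it reads
\begin{equation}\label{main}
\sum_{n\ge0}k_n(l)\frac{h^n}{n!}
=e^{h|l|^2+h|\rho|^2/2}\;\exp\!\Big(\frac{L}{8h}\Big)\prod_{\alpha\in R_+}\frac1{\cosh\big(h(\alpha,l)\big)}.
\end{equation}
For $\GL_N$ and $\SO_N$, the rank enters the right-hand side only as a parameter. The logarithm of \eqref{main} describes the projections of the diagrams $K_n$ to primitives, and we determine their degrees and leading terms. It follows that the answer cannot keep the form it has for $\SL_2$: for every other simple Lie algebra, some coefficient of the continued fraction fails to be a polynomial.

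The proof uses classical tools. Its first step, which expresses a trace through the second Adams operation, is the one used by Rosso and Jones \cite{RJ} and by Morton \cite{Mo} for torus knots. Adams operations on chord diagrams go back to \cite{BN}; see also \cite{KSA} and the recent paper \cite{CDV}. Closely related Gaussian integrals describe cablings and torus knots in \cite{BLT,Ma,BEM}. Our contribution is to apply these tools to the diagrams $K_n$, to put the answer in a form polynomial in the highest weight and in the rank, and to draw the consequences above.

Sec.~\ref{sec:def} fixes the notation. The two closed formulas are proved in Sec.~\ref{sec:main}, and their universal forms in Sec.~\ref{sec:univ}. Sec.~\ref{sec:prim} deals with the projection to primitives and compares the answer with the known values. Sec.~\ref{sec:cf} is devoted to continued fractions.

\section{Weight systems and the Harish-Chandra isomorphism}\label{sec:def}

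For the general theory of chord diagrams we refer to \cite{CDM}. Throughout, $\fg$ is a complex reductive Lie algebra with a nondegenerate invariant symmetric form, and $e_a$, $e^a$ are dual bases of $\fg$.

\begin{definition}[Lie algebra weight system]
Cut the circle of a chord diagram $D$ at a point. Give each chord its own summation index $a$, and write $e_a$ at its first end and $e^a$ at its second end. Multiply these elements along the circle and sum over all the indices. The result is denoted by $w_\fg(D)\in U(\fg)$.
\end{definition}

\begin{claim}[\cite{BN,Kon}]
The element $w_\fg(D)$ is independent of the choices and lies in the center $ZU(\fg)$. The function $w_\fg$ satisfies the $4$-term relations and is multiplicative under connected sum.
\end{claim}

In particular,
\begin{equation}\label{Kn}
w_\fg(K_n)=\sum_{a_1,\dots,a_n}e_{a_1}\cdots e_{a_n}\,e^{a_1}\cdots e^{a_n}.
\end{equation}

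The form on $\fg$ induces a $W$-invariant form on $\fh^*$, and we write $|l|^2=(l,l)$.

\begin{theorem}[Harish-Chandra isomorphism, see \cite{Hum}]
There is an algebra isomorphism $ZU(\fg)\to\BC[\fh^*]^W$, $z\mapsto\hat z$, such that $z$ acts on a module with highest weight $\lambda$ by the scalar $\hat z(\lambda+\rho)$. It takes the Casimir element $\sum_ae_ae^a$ to $|l|^2-|\rho|^2$.
\end{theorem}

We denote the image of $w_\fg(K_n)$ by $k_n$. Thus $k_0=1$ and $k_1=|l|^2-|\rho|^2$.

We also need Weyl's formulas. Put
\[
A_v=\sum_{w\in W}\operatorname{sgn}(w)\,e^{wv},\qquad d(l)=\prod_{\alpha\in R_+}\frac{(\alpha,l)}{(\alpha,\rho)}.
\]
The irreducible finite-dimensional module $V_\lambda$ has dimension $d(\lambda+\rho)$, and its character $\chi_\lambda$ satisfies
\begin{equation}\label{Weyl}
\chi_\lambda A_\rho=A_{\lambda+\rho},\qquad A_\rho=\prod_{\alpha\in R_+}\big(e^{\alpha/2}-e^{-\alpha/2}\big).
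\end{equation}

A polynomial on $\fh^*$ is \emph{skew} if $W$ acts on it by the sign character. Every skew polynomial is $d$ times an invariant one. The polynomial $\Delta d$ is skew and has smaller degree than $d$, so $\Delta d=0$.

\begin{definition}[radial Laplacian]
For $f\in\BC[\fh^*]^W$, set
\[
Lf=d^{-1}\Delta(d\,f)=\Delta f+2\sum_{\alpha\in R_+}\frac{\partial_\alpha f}{(\alpha,l)}.
\]
\end{definition}

The operator $L$ preserves $\BC[\fh^*]^W$ and lowers the degree by $2$. With $\Gamma(f,g)=(\nabla f,\nabla g)$, we have
\begin{equation}\label{Leib}
L(fg)=f\,Lg+g\,Lf+2\Gamma(f,g).
\end{equation}

\section{Values on complete graphs}\label{sec:main}

A power series in the operators $\partial_\alpha$ acts on polynomials, since only finitely many of its terms contribute. We use the operator
\[
S=\prod_{\alpha\in R_+}\frac1{\cosh(\partial_\alpha/4)}.
\]
It commutes with $W$.

\begin{theorem}\label{th1}
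For every $n\ge0$,
\begin{equation}\label{finite}
k_n(l)=\frac1{d(l)}\;S\Big[d(u)\Big(2|u|^2-|l|^2+\tfrac12|\rho|^2\Big)^n\Big]\Big|_{u=l},
\end{equation}
where $S$ acts in the variable $u$.
\end{theorem}

\begin{proof}
The expression in brackets is skew in $u$, and so is its image under $S$. Hence both sides of \eqref{finite} are polynomials in $l$. It suffices to compare them on the Zariski dense set of points $l=\lambda+\rho$, where $\lambda$ is the highest weight of a finite-dimensional irreducible module $V$.

Let $\tau$ be the transposition of the factors of $V\otimes V$, and let $\Omega=\sum_ae_a\otimes e^a$. For any operators $X,Y$ on $V$ we have $\tr(XY)=\tr\big(\tau(X\otimes Y)\big)$. Therefore \eqref{Kn} gives
\[
d(l)\,k_n(l)=\tr_{V\otimes V}(\tau\,\Omega^n)=\tr_{S^2V}\Omega^n-\tr_{\Lambda^2V}\Omega^n.
\]
The virtual module $S^2V-\Lambda^2V$ has character $\psi(\chi_\lambda)$, where $\psi$ is the ring homomorphism $e^\beta\mapsto e^{2\beta}$. Write $\psi(\chi_\lambda)=\sum_\nu m_\nu\chi_\nu$.

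The Casimir element acts on $V\otimes V$ as $2\Omega+2k_1(l)$. So $\Omega$ acts on a component $V_\nu$ by the scalar $\frac12|\nu+\rho|^2-|l|^2+\frac12|\rho|^2$. Consequently,
\begin{equation}\label{sum}
d(l)\,k_n(l)=\sum_\nu m_\nu F(\nu+\rho),\qquad
F(v)=d(v)\Big(\tfrac12|v|^2-|l|^2+\tfrac12|\rho|^2\Big)^n.
\end{equation}
The polynomial $F$ is skew.

We now eliminate the multiplicities $m_\nu$. Let the group ring of $\fh^*$ act on polynomials by shifts, $(e^\beta f)(v)=f(v+\beta)$, and put $\langle a,f\rangle=(af)(0)$. Then $\langle ab,f\rangle=\langle a,bf\rangle$, and $\langle A_v,f\rangle=|W|f(v)$ whenever $f$ is skew. Applying $\psi$ to \eqref{Weyl}, we get
\[
\psi(\chi_\lambda)A_{2\rho}=A_{2l},\qquad A_{2\rho}=A_\rho E,\qquad
E=\prod_{\alpha\in R_+}\big(e^{\alpha/2}+e^{-\alpha/2}\big).
\]
The element $E$ acts as $2^{|R_+|}\prod_\alpha\cosh(\partial_\alpha/2)$. This operator is invertible on polynomials and commutes with $W$. Hence $f=E^{-1}F$ is a skew polynomial, and
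\begin{align*}
|W|\sum_\nu m_\nu F(\nu+\rho)&=\langle\psi(\chi_\lambda)A_\rho,F\rangle
=\langle\psi(\chi_\lambda)A_{2\rho},f\rangle\\
&=\langle A_{2l},f\rangle=|W|\,f(2l).
\end{align*}
Thus $d(l)k_n(l)=(E^{-1}F)(2l)$. Substitute $v=2u$. Then $E^{-1}$ becomes $2^{-|R_+|}S$ and $d(v)$ becomes $2^{|R_+|}d(u)$, which gives \eqref{finite}.
\end{proof}

\begin{example}
Take $\SL_2$ with $(\alpha,\alpha)=2$, and write $l=x\alpha/2$. Then $d=x$, $|l|^2=x^2/2$ and $\partial_\alpha=2\,d/dx$. Formula \eqref{finite} becomes
\[
k_n=\frac1x\,\frac1{\cosh(\frac12\,d/du)}\Big[u\Big(u^2-\frac{x^2}2+\frac14\Big)^n\Big]\Big|_{u=x}.
\]
For $n=1$ it gives $k_1=\frac1x\big(\frac{x^3}2+\frac x4-\frac{6x}8\big)=\frac{x^2-1}2$, the Casimir eigenvalue.
\end{example}

To sum these polynomials over $n$, introduce the series
\begin{equation}\label{U}
\mathcal U=-\sum_{\alpha\in R_+}\log\cosh\big(h(\alpha,l)\big)
=\sum_{m\ge1}(-1)^m\frac{T_m}{(2m)!}\,Q_{2m}\,h^{2m},
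\end{equation}
where the positive integers $T_m$ are defined by $\tan z=\sum_{m\ge1}T_mz^{2m-1}/(2m-1)!$.

The coefficient of $h^k$ in $e^{\mathcal U}$ is a homogeneous invariant polynomial of degree $k$. It is killed by $L^j$ for $j>k/2$. Therefore $\exp(L/8h)\,e^{\mathcal U}$ is a well-defined power series in $h$ with constant term $1$.

\begin{theorem}\label{th2}
In the ring $\BC[\fh^*]^W[[h]]$ we have
\[
\sum_{n\ge0}k_n\frac{h^n}{n!}=e^{h|l|^2+h|\rho|^2/2}\,\exp\!\Big(\frac L{8h}\Big)\,e^{\mathcal U}.
\]
\end{theorem}

\begin{proof}
For a polynomial $q$ on $\fh^*$, let $q(\partial)$ be the operator obtained by replacing each linear function $(a,\cdot)$ by $\partial_a$. We claim that, for $h\ne0$,
\begin{equation}\label{Gauss}
q(\partial)\big[d(u)\,e^{2h|u|^2}\big]=e^{2h|u|^2}\exp\!\Big(\frac\Delta{8h}\Big)\big[d(u)\,q(4hu)\big].
\end{equation}
Both sides are linear in $q$. So it is enough to check \eqref{Gauss} for $q=e^{(a,\cdot)}$, regarded as a formal series in $a$.

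For this $q$, the left-hand side is $d(u+a)\,e^{2h|u+a|^2}$. On the right-hand side put $b=4ha$, and use the identity
\[
e^{-(b,u)}\,\Delta\,e^{(b,u)}=\Delta+2\partial_b+|b|^2.
\]
Since $\Delta d=0$, the right-hand side equals $e^{2h|u|^2+4h(a,u)+2h|a|^2}\,d(u+a)$. This proves \eqref{Gauss}.

If $q$ is invariant, the right-hand side of \eqref{Gauss} equals $e^{2h|u|^2}d(u)\exp(L/8h)\,q(4hu)$. Apply this to the homogeneous components of the series $q=\prod_\alpha1/\cosh\big((\alpha,\cdot)/4\big)$, for which $q(\partial)=S$ and $q(4hl)=e^{\mathcal U}$. The component of degree $k$ contributes $O(h^{k/2})$, so the components can be summed. We obtain
\[
\frac1{d(l)}\,S\big[d(u)\,e^{2h|u|^2}\big]\Big|_{u=l}=e^{2h|l|^2}\exp\!\Big(\frac L{8h}\Big)\,e^{\mathcal U}.
\]
By Theorem~\ref{th1}, multiplying the left-hand side by $e^{-h|l|^2+h|\rho|^2/2}$ gives $\sum_nk_nh^n/n!$.
\end{proof}

\section{The universal $\GL$ and $\SO$ weight systems}\label{sec:univ}

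Equip $\GL_N$ with the form $\tr(XY)$. The coordinates of $l=\lambda+\rho$ are $x_i=\lambda_i+\frac{N+1}2-i$. Put
\[
P_k=\sum_{i=1}^Nx_i^k,\qquad p_k=P_k-\sum_{i=1}^N\Big(\frac{N+1}2-i\Big)^k,\qquad P_0=N.
\]
The difference $P_k-p_k$ is a polynomial in $N$. It vanishes for odd $k$, and $P_2-p_2=|\rho|^2=(N^3-N)/12$.

\begin{claim}[\cite{Y}]
For each chord diagram $D$ there is a polynomial $w_\GL(D)\in\BC[N,p_1,p_2,\dots]$ that specializes, for every $N$, to the Harish-Chandra image of $w_{\GL_N}(D)$.
\end{claim}

Such a polynomial is unique, because $P_1,\dots,P_k$ are algebraically independent for all $N\ge k$.

\begin{theorem}\label{thgl}
Let $\partial_k=\partial/\partial P_k$ for $k\ge1$, and set
\begin{gather*}
L=\sum_{a,b\ge1}ab\,P_{a+b-2}\,\partial_a\partial_b+\sum_{a,b\ge0}(a+b+2)\,P_aP_b\,\partial_{a+b+2},\\
Q_{2m}=\frac12\sum_{a=0}^{2m}(-1)^a\binom{2m}aP_aP_{2m-a}.
\end{gather*}
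Then
\[
\sum_{n\ge0}w_\GL(K_n)\frac{h^n}{n!}
=e^{hp_2+h(N^3-N)/8}\,\exp\!\Big(\frac L{8h}\Big)\exp\Big(\sum_{m\ge1}\frac{(-1)^mT_m}{(2m)!}\,Q_{2m}h^{2m}\Big).
\]
\end{theorem}

\begin{proof}
By uniqueness, it suffices to identify the formula with Theorem~\ref{th2} for each $N$. First, $|l|^2+\frac12|\rho|^2=p_2+(N^3-N)/8$. Next, the expression for $Q_{2m}$ is the binomial expansion of $\frac12\sum_{i,j}(x_i-x_j)^{2m}$.

It remains to compute the radial Laplacian. We have $\Gamma(P_a,P_b)=ab\,P_{a+b-2}$ and $LP_1=0$. For $k\ge2$,
\[
LP_k=k(k-1)P_{k-2}+k\sum_{i\ne j}\frac{x_i^{k-1}-x_j^{k-1}}{x_i-x_j}=k\sum_{a+b=k-2}P_aP_b.
\]
Together with \eqref{Leib}, these identities give the stated operator.
\end{proof}

The orthogonal case is similar. Equip $\SO_N$ with the form $\frac12\tr(XY)$. Let $y_1,\dots,y_N$ be the list of the numbers $\pm x_i$, where $x_i$ are the standard coordinates of $l$, with an extra $0$ if $N$ is odd. In the next statement $P_k=\sum_sy_s^k$, so that $P_0=N$ and $P_k=0$ for odd $k$.

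\begin{theorem}
For $\SO_N$, $N\ge3$, Theorem~\ref{th2} holds with
\begin{gather*}
|l|^2=\frac{P_2}2,\qquad|\rho|^2=\frac{N(N-1)(N-2)}{24},\\
Q_k=\frac14\Big(\sum_{a=0}^k\binom kaP_aP_{k-a}-2^kP_k\Big),
\end{gather*}
and with the operator $L$ determined by \eqref{Leib} and by
\[
LP_k=k\Big(\sum_{a+b=k-2}P_aP_b-P_{k-2}\Big),\qquad\Gamma(P_j,P_k)=2jk\,P_{j+k-2}
\]
for even $j,k\ge2$. In particular, the answer is a polynomial in $N,P_2,P_4,\dots$ for each $n$.
\end{theorem}

\begin{proof}
The linear forms $y_s+y_t$, $s<t$, are the roots together with $\lfloor N/2\rfloor$ zero forms. This gives the expression for $Q_k$.

Consider the polynomial $2k(y_s^{k-1}+y_t^{k-1})/(y_s+y_t)$. If $y_s+y_t$ is a root $\alpha$, it equals $\partial_\alpha P_k/(\alpha,l)$. If $y_s=-y_t=x_i$, it equals $2k(k-1)x_i^{k-2}$, which is the second derivative of $P_k$ in $x_i$. Summing over $s<t$, we find
\[
LP_k=k\sum_{s\ne t}\ \sum_{a+b=k-2}(-1)^by_s^ay_t^b=k\Big(\sum_{a+b=k-2}P_aP_b-P_{k-2}\Big).
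\]
The remaining identities are immediate.
\end{proof}

\section{Projection to primitives}\label{sec:prim}

Chord diagrams modulo the $4$-term relations form a Hopf algebra. Let $\pi$ be its projection to primitive elements along decomposable ones. Every subdiagram of $K_n$ is again of the form $K_j$. Hence the formula for $\pi$ from \cite{La,Sch} gives
\[
\sum_{n\ge1}\pi(K_n)\frac{h^n}{n!}=\log\sum_{n\ge0}K_n\frac{h^n}{n!},
\]
see also \cite{Y}. We write $\bar k_n$ for the Harish-Chandra image of $w_\fg(\pi(K_n))$.

\begin{definition}
Define invariant polynomials $\Phi_{j,k}$, for $j\ge0$ and $k\ge1$, as follows. The polynomial $\Phi_{0,k}$ is the coefficient of $h^k$ in \eqref{U}, and
\begin{equation}\label{rec}
(j+1)\,\Phi_{j+1,k}=L\Phi_{j,k}+\sum_{a+b=j}\ \sum_{r+s=k}\Gamma(\Phi_{a,r},\Phi_{b,s}).
\end{equation}
\end{definition}

By induction, $\Phi_{j,k}$ is homogeneous of degree $k-2j$. It vanishes if $k$ is odd or $k<2j$.

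\begin{theorem}\label{th3}
For $n\ge2$, the decomposition of $\bar k_n$ into homogeneous parts is
\[
\bar k_n=n!\sum_{j=0}^n8^{-j}\,\Phi_{j,n+j}.
\]
The $j$th term has degree $n-j$ and vanishes unless $j\equiv n\pmod2$.
\end{theorem}

\begin{proof}
Put $\Phi=\log\big(e^{tL}e^{\mathcal U}\big)$. By \eqref{Leib}, we have $\partial\Phi/\partial t=L\Phi+\Gamma(\Phi,\Phi)$, and $\Phi=\mathcal U$ at $t=0$. Hence $\Phi=\sum_{j,k}t^jh^k\Phi_{j,k}$. Since $w_\fg$ is multiplicative, Theorem~\ref{th2} gives
\[
\sum_{n\ge1}\bar k_n\frac{h^n}{n!}=h|l|^2+\tfrac12h|\rho|^2+\Phi\big|_{t=1/(8h)}.
\]
It remains to take the coefficient of $h^n$.
\end{proof}

\begin{remark}
For the universal $\GL$ weight system, $\bar k_1,\dots,\bar k_n$ involve only the $\Phi_{j,k}$ with $k\le2n$. These are polynomials of degree $O(n)$ in $N$, and their monomials in $P_1,P_2,\dots$ are indexed by partitions of integers up to $2n$. So \eqref{rec} computes $w_\GL(K_n)$ in $e^{O(\sqrt n)}$ arithmetic operations.
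\end{remark}

\begin{example}
For $\GL_N$ we have $Q_2=NP_2-P_1^2$ and $Q_4=NP_4-4P_1P_3+3P_2^2$. Theorem~\ref{thgl} gives
\[
LQ_2=2(N^3-N),\qquad LQ_4=20N\,Q_2,\qquad LQ_6=42N\,Q_4,
\]
and Euler's identity gives $\Gamma(Q_2,Q_k)=2kN\,Q_k$. Starting from
\[
\Phi_{0,2}=-\tfrac12Q_2,\qquad\Phi_{0,4}=\tfrac1{12}Q_4,\qquad\Phi_{0,6}=-\tfrac1{45}Q_6,
\]
the recursion yields
\[
\Phi_{1,4}=\tfrac83N\,Q_2,\qquad\Phi_{1,6}=-\tfrac85N\,Q_4,\qquad\Phi_{2,6}=-\tfrac{64}3N^2Q_2.
\]
\end{example}

The constant term of $\bar k_n$ need not be computed separately. It is fixed by the condition $\bar k_n(\rho)=0$, which expresses the vanishing of the weight system in the trivial module.

\begin{result}
For the universal $\GL$ weight system,
\begin{align*}
\bar k_2&=-Q_2+\mathrm{const}=-Np_2+p_1^2,\\
\bar k_3&=2N\,Q_2+\mathrm{const}=2N^2p_2-2Np_1^2,\\
\bar k_4&=2Q_4-8N^2Q_2+\mathrm{const}\\
&=2Np_4-8p_1p_3+6p_2^2-(7N^3+N)p_2+8N^2p_1^2,\\
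\bar k_5&=-24N\,Q_4+\cdots,\\
\bar k_6&=-16\,Q_6+\cdots,\\
\bar k_7&=544N\,Q_6-1344\det(P_{a+b})_{a,b=0}^2+\cdots,
\end{align*}
where the dots stand for terms of lower degree in $l$.
\end{result}

The first three values agree with the computer calculations of \cite{Y}. The last three agree with the leading terms of the values listed there in the basis of Casimir elements.

From now on $\fg$ is simple. Rescaling the form multiplies $k_n$ by the $n$th power of a constant. So we may assume that the form is positive definite on the real span of the roots.

\begin{theorem}\label{th4}
Let $\fg$ be simple and $n\ge2$. Then $\bar k_n$ has degree exactly $2\lfloor n/2\rfloor$. The leading term of $\bar k_{2m}$ is $(-1)^mT_mQ_{2m}$. With $t_m=T_m/(2m)!$, the leading term of $\bar k_{2m+1}$ is
\[
(-1)^{m+1}\frac{(2m+1)!}8\Big(t_{m+1}\,LQ_{2m+2}+\sum_{\substack{a+b=m+1\\a,b\ge1}}t_at_b\,\Gamma(Q_{2a},Q_{2b})\Big).
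\]
\end{theorem}

\begin{proof}
These are the terms $j=0$ and $j=1$ of Theorem~\ref{th3}, and we only have to show that they are nonzero. This is clear for $Q_{2m}$.

For the second expression, take a real, regular, dominant $l$. For a positive root $\beta$, the function $s\mapsto Q_{2a}(l+s\beta)$ is convex. It is symmetric about the point where $l+s\beta$ is orthogonal to $\beta$, and there $s<0$. Hence $\partial_\beta Q_{2a}(l)\ge0$, so the vector $\nabla Q_{2a}(l)$ is dominant.

Two dominant vectors have a nonnegative scalar product, which gives $\Gamma(Q_{2a},Q_{2b})(l)\ge0$. Moreover,
\[
LQ_{2m+2}(l)\ge\Delta Q_{2m+2}(l)=(2m+2)(2m+1)\sum_{\alpha\in R_+}|\alpha|^2(\alpha,l)^{2m}>0.
\]
So the expression in parentheses is positive at $l$.
\end{proof}

\begin{corollary}\label{finmod}
Let $\fg$ be simple and $q=|R_+|$. Then $ZU(\fg)$ is a finitely generated module over the subalgebra generated by $w_\fg(K_1),\dots,w_\fg(K_{2q})$. In particular, the transcendence degree of this subalgebra equals the rank of $\fg$.
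\end{corollary}

\begin{proof}
The image of the subalgebra in $\BC[\fh^*]^W$ contains $\bar k_2,\bar k_4,\dots,\bar k_{2q}$. Their leading terms are nonzero multiples of $Q_2,Q_4,\dots,Q_{2q}$, which are the first $q$ power sums of the $q$ numbers $(\alpha,l)^2$. By Newton's identities, their only common zero is $l=0$.

Hence $\BC[\fh^*]^W$ is generated by finitely many homogeneous elements as a module over $\BC[Q_2,\dots,Q_{2q}]$. By induction on the degree, the same elements generate it over $\BC[\bar k_2,\dots,\bar k_{2q}]$.
\end{proof}

\section{Continued fractions}\label{sec:cf}

We consider expansions of the form
\begin{equation}\label{J}
\sum_{n\ge0}k_nz^n=\cfrac1{1-a_0z-\cfrac{b_1z^2}{1-a_1z-\cfrac{b_2z^2}{1-a_2z-\cdots}}}\,.
\end{equation}
Zakorko's theorem \cite{Za} provides such an expansion for $\SL_2$, in which all $a_j$ and $b_j$ are polynomials in the Casimir element.

Recall the standard facts about \eqref{J}; see \cite{Wall}. For a sequence $M_0=1,M_1,M_2,\dots$ in a field, put $H_j=\det(M_{r+s})_{r,s=0}^j$ and $H_{-1}=1$. Let $H'_j$ be the same determinant with the indices in its last column increased by $1$. If all $H_j$ are nonzero, then $\sum_nM_nz^n$ has a unique expansion of this form, and its coefficients satisfy
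\begin{equation}\label{Hankel}
b_j=\frac{H_jH_{j-2}}{H_{j-1}^2},\qquad a_0+\dots+a_j=\frac{H'_j}{H_j}.
\end{equation}
Multiplying the exponential generating function of the sequence by $e^{ch}$ adds $c$ to each $a_j$ and leaves $b_j$ and $H_j$ unchanged.

\begin{theorem}
For every simple Lie algebra $\fg$, the series $\sum_nk_nz^n$ has a unique expansion \eqref{J} over the field of fractions of $ZU(\fg)$. All the coefficients $a_j,b_j$ belong to $ZU(\fg)$ if and only if $\fg\cong\SL_2$.
\end{theorem}

\begin{proof}
Define polynomials $M_n$ by
\[
\sum_{n\ge0}M_n\frac{h^n}{n!}=e^{-hk_1}\sum_{n\ge0}k_n\frac{h^n}{n!}=\exp\sum_{n\ge2}\bar k_n\frac{h^n}{n!}.
\]
By Theorem~\ref{th3}, $\deg M_n\le n$, and the part $M_n^0$ of degree $n$ is given by
\[
\sum_{n\ge0}M_n^0\frac{h^n}{n!}=\prod_{\alpha\in R_+}\frac1{\cosh\big(h(\alpha,l)\big)}.
\]

The function $1/\cosh h$ is the characteristic function of the probability density $1/\big(2\cosh(\pi x/2)\big)$. Let $X_\alpha$ be independent random variables with this density. For real $l\ne0$, put $Y=\sum_\alpha(\alpha,l)X_\alpha$. Then $M_n^0(l)=i^n\,\mathbb E\,Y^n$. Since $Y$ has a density, the Hankel matrices of its moments are positive definite. Hence the Hankel determinants of the sequence $M_n^0$ are nonzero.

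It follows that the determinant $H_j$ of the sequence $M_n$ has degree exactly $j(j+1)$. This proves existence and uniqueness of \eqref{J}. Also $\deg H'_j\le j(j+1)+1$. By \eqref{Hankel}, the coefficients in \eqref{J} are invariant rational functions with
\[
\deg b_j=2,\qquad\deg(a_j-k_1)\le1,
\]
where the degree of a fraction is the degree of its numerator minus that of its denominator.

Suppose that all $a_j$ and $b_j$ are polynomials. Since $\fg$ is simple, the invariant polynomials of degree at most $2$ are spanned by $1$ and $k_1$. So all $a_j$ and $b_j$ lie in $\BC[k_1]$, and by \eqref{J} so do all $k_n$. Corollary~\ref{finmod} now shows that $\fg$ has rank one. The converse is Zakorko's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN}
D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem{BLT}
D.~Bar-Natan, T.~Le, D.~Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. 7 (2003), 1--31.

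\bibitem{Big}
A.~Bigeni, \emph{A generalization of the Kreweras triangle through the universal $\SL_2$ weight system}, J. Combin. Theory Ser. A 161 (2019).

\bibitem{BEM}
A.~Brini, B.~Eynard, M.~Mari\~no, \emph{Torus knots and mirror symmetry}, Ann. Henri Poincar\'e 13 (2012).

\bibitem{CDV}
S.~Chmutov, O.~Dasbach, A.~Vaintrob, \emph{Wheels, cables, and the HOMFLY polynomial}, arXiv:2612.20043.

\bibitem{CDM}
S.~Chmutov, S.~Duzhin, J.~Mostovoy, \emph{Introduction to Vassiliev Knot Invariants}, Cambridge University Press, 2012.

\bibitem{Hum}
J.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem{KL}
M.~Kazarian, S.~Lando, \emph{Weight systems and invariants of graphs and embedded graphs}, Russian Math. Surveys 77 (2022).

\bibitem{KY}
M.~Kazarian, Z.~Yang, \emph{Universal polynomial $\SO$ weight system}, preprint, 2024.

\bibitem{KZ}
M.~Kazarian, P.~Zinova, \emph{Algebra of shares, complete bipartite graphs and $\SL_2$ weight system}, Sb. Math. 214 (2023).

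\bibitem{Kon}
M.~Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. 16(2) (1993), 137--150.

\bibitem{KSA}
A.~Kricker, B.~Spence, I.~Aitchison, \emph{Cabling the Vassiliev invariants}, J. Knot Theory Ramifications 6 (1997).

\bibitem{La}
S.~Lando, \emph{On a Hopf algebra in graph theory}, J. Combin. Theory Ser. B 80 (2000), 104--121.

\bibitem{Ma}
J.~March\'e, \emph{A computation of the Kontsevich integral of torus knots}, Algebr. Geom. Topol. 4 (2004).

\bibitem{Mo}
H.~Morton, \emph{The coloured Jones function and Alexander polynomial for torus knots}, Math. Proc. Cambridge Philos. Soc. 117 (1995).

\bibitem{RJ}
M.~Rosso, V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993), 97--112.

\bibitem{Sch}
W.~Schmitt, \emph{Incidence Hopf algebras}, J. Pure Appl. Algebra 96 (1994), 299--330.

\bibitem{Wall}
H.~Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, 1948.

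\bibitem{Y}
Z.~Yang, \emph{New approaches to $\GL_N$ weight system}, arXiv preprint, February 2022.

\bibitem{Za}
P.~Zakorko, \emph{Values of the $\SL_2$ weight system on chord diagrams whose intersection graphs are complete}, Sb. Math. 214 (2023).

\end{thebibliography}
\end{document}
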